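\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{FMtheorem}{Theorem (Filmus--Mossel)}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the invariance principle on the slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filmus and Mossel proved that a harmonic multilinear polynomial of degree $o(\sqrt n)$ has nearly the same distribution on the middle slice as on the whole Boolean cube. We give a short proof, from first principles, of the full quantitative form of their theorem. An identity that need only be checked for independent coordinates reduces the problem to the polynomials $(x_1-x_2)\cdots(x_{2j-1}-x_{2j})$. For these, a count and a union bound suffice. The proof also gives explicit constants, removes a side condition, and improves the bound on the L\'evy distance.
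\end{abstract}

\section{Introduction}

Fix integers $0<k<n$ and put
\[
p=\frac kn,\qquad \sigma=\sqrt{np(1-p)},\qquad\text{so that}\qquad
\frac1k+\frac1{n-k}=\frac1{\sigma^2}.
\]
Write $|x|=x_1+\dots+x_n$. Let $\mu$ be the law of $n$ independent Bernoulli$(p)$ bits, and let $\nu$ be the uniform law on the slice $\{x\in\{0,1\}^n:|x|=k\}$. A real polynomial $f$ is \emph{harmonic} if $\sum_i\partial f/\partial x_i=0$. By the chain rule, this is equivalent to
\begin{equation}\label{eq:shift}
f(x_1-t,\dots,x_n-t)=f(x_1,\dots,x_n)\qquad\text{for all real }t.
\end{equation}

\subsection*{Previous results}

Building on the invariance principle of Mossel, O'Donnell and Oleszkiewicz~\cite{MOO}, Filmus, Kindler, Mossel and Wimmer~\cite{FKMW} showed that a harmonic multilinear polynomial of low degree and low influences has similar distributions under $\mu$ and $\nu$. Filmus and Mossel removed the assumption on influences. Their main result \cite[Theorem~4.6 and Corollary~4.7]{FM} is the following.

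\begin{FMtheorem}
There is a constant $K>0$ such that the following holds whenever $\sigma^2\ge3\log n$. Let $f$ be a harmonic multilinear polynomial of degree $d\le K\sigma$ with $\Var_\nu f=1$. Then for every $1$-Lipschitz $\varphi\colon\mathbb R\to\mathbb R$,
\[
|\E_\mu\varphi(f)-\E_\nu\varphi(f)|=O\big(\sqrt{d/\sigma}\big),
\]
and the L\'evy distance between the laws of $f$ under $\mu$ and $\nu$ is $O((d/\sigma)^{1/4})$.
\end{FMtheorem}

Their proof is the only one I know of. It first develops the $L^2$ theory of the slice, including a Poincar\'e inequality for derivatives. It then compares nearby slices by decomposing the increments of $f$ along a random maximal chain into a martingale and a reverse martingale. Distant slices are treated separately, by a Chernoff bound and truncation.

Braverman, Khot, Lifshitz and Minzer~\cite[Lemma~1.6]{BKLM} later proved a related principle that also covers multislices. For symmetric couplings of $X\sim\mu$ and $Y\sim\nu$ with $\Pr[X_i\ne Y_i]\le\zeta$, they bound the mean square of $f(Y)-\E[f(Y)\mid X]$ by $8\sqrt{d\zeta}\,\E_\nu f^2$. This concerns an averaged extension of $f$ to the cube rather than the harmonic one, and they note that their results are incomparable with those of~\cite{FM}.

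\subsection*{What is new}

We use the standard monotone coupling. Draw $Y\sim\nu$ and, independently, $N\sim\mathrm{Bin}(n,p)$. If $N\ge k$, flip a uniformly random set of $N-k$ zeros of $Y$. If $N<k$, flip a uniformly random set of $k-N$ ones. Call the result $X$. Given $N$, the vector $X$ is uniform among vectors of weight $N$, by symmetry. Hence $X\sim\mu$.

\begin{theorem}\label{thm:main}
For every harmonic multilinear polynomial $f$ of degree $d\le\sigma$,
\[
\E\big[(f(X)-f(Y))^2\big]\le\frac{2d}{\sigma}\,\Var_\nu f .
\]
\end{theorem}

\begin{corollary}\label{cor:main}
If moreover $\Var_\nu f=1$, then $|\E_\mu\varphi(f)-\E_\nu\varphi(f)|\le\sqrt{2d/\sigma}$ for every $1$-Lipschitz $\varphi$, and the L\'evy distance between the two laws of $f$ is at most $(2d/\sigma)^{1/3}$.
\end{corollary}

This is the Filmus--Mossel theorem with $K=1$, with explicit constants, without the hypothesis $\sigma^2\ge3\log n$, and with L\'evy exponent $1/3$ in place of $1/4$. The main contribution, however, is the proof. It is entirely contained in Section~\ref{sec:proof} and relies on no cited result.

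\section{The proof}\label{sec:proof}

For $0\le j\le n/2$ let
\[
h_j(x)=(x_1-x_2)(x_3-x_4)\cdots(x_{2j-1}-x_{2j}),\qquad h_0=1 .
\]
Call random vectors $U,V\in\{0,1\}^n$ \emph{jointly exchangeable} if their joint law is unchanged when the $n$ \emph{columns} $(U_i,V_i)$ are permuted.

\begin{lemma}\label{lem:reduce}
Let $f=\sum_Sc_S\prod_{i\in S}x_i$ be harmonic of degree $d\le n/2$, and put $w_j=2^{-j}\sum_{|S|=j}c_S^2$. If $U,V$ are jointly exchangeable, then
\[
\E[f(U)f(V)]=\sum_{j=0}^dw_j\,\E[h_j(U)h_j(V)] .
\]
\end{lemma}

\begin{proof}
Suppose first that the columns are i.i.d., and let $\gamma=\Cov(U_1,V_1)$. By \eqref{eq:shift} we may center both vectors:
\[
\E[f(U)f(V)]
=\sum_{S,T}c_Sc_T\,\E\Big[\prod_{i\in S}(U_i-\E U_1)\prod_{i\in T}(V_i-\E V_1)\Big]
=\sum_Sc_S^2\,\gamma^{|S|}.
\]
The terms with $S\ne T$ vanish because they contain an independent factor of mean zero. Also $\E[(U_1-U_2)(V_1-V_2)]=2\gamma$, so $\E[h_j(U)h_j(V)]=(2\gamma)^j$. This proves the i.i.d.\ case.

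For the general case, let $G(x,y)=f(x)f(y)-\sum_jw_jh_j(x)h_j(y)$, and consider the polynomial
\[
P(t_{00},t_{01},t_{10},t_{11})=\sum_{x,y\in\{0,1\}^n}G(x,y)\prod_{i=1}^nt_{x_iy_i}.
\]
When all $t_{ab}$ are positive, $P/(\sum t_{ab})^n$ is the mean of $G$ under a law with i.i.d.\ columns, so it is zero. Hence every coefficient of $P$ is zero. Two pairs $(x,y)$ contribute to the same monomial exactly when they differ by a permutation of the columns. Thus $G$ sums to zero over each orbit of these permutations. The law of $(U,V)$ is constant on each orbit, so $\E[G(U,V)]=0$.
\end{proof}

\begin{lemma}\label{lem:basic}
If $1\le j\le\sigma$, then $\E[(h_j(X)-h_j(Y))^2]\le(2j/\sigma)\,\E[h_j(Y)^2]$.
\end{lemma}

\begin{proof}
Write $h=h_j$, $\varepsilon=j/\sigma\le1$, $A=\E[h(X)^2]$ and $B=\E[h(Y)^2]$. Note that $j\le\sigma^2\le\min(k,n-k)$. On the cube, $h=\pm1$ if each of the blocks $\{1,2\},\dots,\{2j-1,2j\}$ holds a zero and a one, and $h=0$ otherwise. So $A=(2p(1-p))^j$ and, revealing the blocks of $Y$ in turn,
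\[
B=\prod_{i=0}^{j-1}\frac{2(k-i)(n-k-i)}{(n-2i)(n-2i-1)}
\ge A\prod_{i=0}^{j-1}\Big(1-\frac ik\Big)\Big(1-\frac i{n-k}\Big)
\ge A\Big(1-\sum_{i=0}^{j-1}\frac i{\sigma^2}\Big)
\ge A\Big(1-\frac{\varepsilon^2}2\Big).
\]
Since $\varepsilon\le1$, this gives $A\le(1+\varepsilon^2)B$.

Next, $N$ has mean $k$ and variance $\sigma^2$, so
\[
\E(N-k)_+=\E(k-N)_+=\tfrac12\,\E|N-k|\le\sigma/2 .
\]
Given $Y$, each one is therefore flipped with probability at most $\sigma/(2k)$, and each zero with probability at most $\sigma/(2(n-k))$. If $h(Y)\ne0$, the blocks hold $j$ ones and $j$ zeros. The conditional probability that any of these is flipped is then at most
\[
\frac{j\sigma}2\Big(\frac1k+\frac1{n-k}\Big)=\frac\varepsilon2 ,
\]
and if none is flipped then $h(X)h(Y)=1$. Moreover $h(X)h(Y)\ge0$ always: all flips go in the same direction, so no block changes from $01$ to $10$ or from $10$ to $01$. Hence $\E[h(X)h(Y)]\ge(1-\varepsilon/2)B$, and
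\[
\E[(h(X)-h(Y))^2]\le A+B-(2-\varepsilon)B\le(\varepsilon^2+\varepsilon)B\le2\varepsilon B .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Subtracting a constant, assume $\E f(Y)=0$. Since $d\le\sigma\le n/2$, Lemma~\ref{lem:reduce} applies to each of $(X,X)$, $(X,Y)$ and $(Y,Y)$, with the same weights $w_j\ge0$. Together with Lemma~\ref{lem:basic} (the term $j=0$ is trivial), it gives
\begin{align*}
\E[(f(X)-f(Y))^2]&=\sum_{j=0}^dw_j\,\E[(h_j(X)-h_j(Y))^2]\\
&\le\frac{2d}\sigma\sum_{j=0}^dw_j\,\E[h_j(Y)^2]
=\frac{2d}\sigma\,\E[f(Y)^2].\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Cauchy--Schwarz,
\[
|\E\varphi(f(X))-\E\varphi(f(Y))|\le\E|f(X)-f(Y)|\le\sqrt{2d/\sigma}.
\]
For $\delta=(2d/\sigma)^{1/3}$, Markov's inequality gives $\Pr[|f(X)-f(Y)|>\delta]\le\delta^3/\delta^2=\delta$. Hence for all real $t$,
\[
\Pr[f(Y)\le t-\delta]-\delta\le\Pr[f(X)\le t]\le\Pr[f(Y)\le t+\delta]+\delta ,
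\]
which says that the L\'evy distance is at most $\delta$.
\end{proof}

\section{Remarks}

\paragraph{The asymptotic statement.}
For $p=1/2$ we have $\sigma=\sqrt n/2$, so both bounds in Corollary~\ref{cor:main} are $o(1)$ when $d=o(\sqrt n)$. This is \cite[Theorem~1.2]{FM}. That theorem is stated on $\{-1,1\}^n$, but the substitution $x_i\mapsto2x_i-1$ preserves degree, multilinearity and harmonicity. In this regime one may also normalize the variance under $\mu$ instead of $\nu$. Indeed, by Theorem~\ref{thm:main} and the triangle inequality, the two standard deviations differ by at most $\sqrt{(2d/\sigma)\Var_\nu f}$.

\paragraph{Why the proof is shorter.}
The argument in~\cite{FM} uses symmetry to compute norms under one measure at a time. The Poincar\'e inequality and the two martingales are then needed to relate different slices. Lemma~\ref{lem:reduce} applies symmetry to the coupling itself, so it also handles the cross term $\E[f(X)f(Y)]$. After that, only a function with values in $\{0,\pm1\}$ remains. No individual slice other than the $k$th has to be estimated, so tail bounds and truncation are not needed either.

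\paragraph{Credit for the ingredients.}
The coupling is standard. It is the random chain of~\cite{FM} evaluated at a binomial time, and it appears in~\cite{BKLM} and, with a similar bound on the flip probabilities, in~\cite{GMNR}. The formulas for $A$ and $B$ appear in~\cite{F} and \cite[Lemma~3.12]{FM}.

The case $U=V$ of Lemma~\ref{lem:reduce} is essentially \cite[Theorem~3.10]{FM}, which is proved there from \eqref{eq:shift} using Gaussian test measures; see also~\cite{Dunkl,F}. The two-vector identity could also be derived from the irreducibility of Specht modules and Schur's lemma, as in \cite[Section~9.1]{FM}. Our proof uses instead the classical argument that a symmetric statistic is determined by its means under i.i.d.\ laws~\cite{Halmos}. Equivalently, finitely exchangeable laws are signed mixtures of i.i.d.\ laws; see~\cite{JKY}.

\paragraph{The rate is optimal for $d=1$.}
Let $(n,k)$ vary in any way with $\sigma\to\infty$, and put $m=\lfloor n/\sigma\rfloor$. Then $m\sigma/n\to1$, because $n/\sigma\ge4\sigma$. The polynomial
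\[
g(x)=x_1+\dots+x_m-\frac mn\,(|x|-k)
\]
is harmonic of degree one. Under $\nu$ it is a hypergeometric random variable, whose variance $s^2$ satisfies $0<s^2\le mp(1-p)\le\sigma$ once $\sigma>1$. Let $\psi(t)$ be the distance from $t$ to the nearest integer. Then $\E_\nu\psi(g)=0$, while the central limit theorem gives
\[
\E_\mu\psi(g)=\E\,\psi\Big(\frac mn(N-k)\Big)\longrightarrow c:=\E\,\psi(Z)>0,
\]
where $Z$ is standard normal. So for $f=g/s$ and the $1$-Lipschitz function $\varphi(t)=\psi(st)/s$,
\[
\E_\mu\varphi(f)-\E_\nu\varphi(f)\ge\frac{c-o(1)}{\sqrt\sigma}.
\]
Thus, for $d=1$, Theorem~\ref{thm:main} and the Lipschitz bound in Corollary~\ref{cor:main} are sharp up to absolute constants.

\end{document}
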